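\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{asp}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sop}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\def\bar{\overline}

\begin{document}
\title{Limit Cycles under Rapid Switching and Slow Diffusion with Degenerate Noise: A Sharp Criterion and Optimal Rates}
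\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the invariant measures $\mu^{\eps,\delta}$ of a stochastic differential equation with switching rate $1/\eps$ and diffusion intensity $\delta$, whose averaged equation has a stable limit cycle with occupation measure $\mu^0$. Weak convergence to $\mu^0$ is known when $\delta/\eps$ has a limit and the dominant noise does not vanish at the critical points. For analytic systems in the setting of Holland and of Nguyen, Du and Yin, we prove that convergence holds for every noise and at all scales if and only if the averaged field has positive divergence at its critical point. We also find the rate. For a cycle of multiplicity $k$, the Wasserstein distance has optimal order $(\eps+\delta)^{1/(k+1)}$, with an explicit constant. We obtain expansions to all orders, which are exponentially accurate for analytic hyperbolic cycles.
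\end{abstract}

\section{Introduction}\label{sec:int}
A basic question about a randomly perturbed differential equation is how much of its long-run behavior survives when the noise is small. For diffusions, Holland \cite{H1} expanded stationary expectations around a globally attracting equilibrium. In \cite{H2} he treated a stable limit cycle and proved weak convergence of the invariant measures, assuming nondegenerate noise at the critical points. Concentration near general attractors under elliptic noise was studied in \cite{HJLY,JSY,LY}, and Gaussian approximations near hyperbolic cycles in \cite{ADK,CQ}.

Similar questions arise for switching systems. Bena\"im and Strickler \cite{BS} related escape from a common zero of the vector fields to Lyapunov exponents. Monmarch\'e and Strickler \cite{MS} expanded the invariant measure of a rapidly switched ordinary differential equation whose averaged flow is attracted to a point.

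We consider both perturbations at once:
\begin{equation}\label{sde}
dX(t)=f(X(t),\alpha^\eps(t))\,dt+\sqrt\delta\,\sigma(X(t),\alpha^\eps(t))\,dW(t),\qquad X(t)\in\R^d .
\end{equation}
Here $\alpha^\eps$ is a Markov chain on a finite set $\M$, independent of the Brownian motion $W$. Its generator is $Q/\eps$, where $Q=(q_{ij})$ is irreducible with stationary law $\nu$. The averaged equation is
\begin{equation}\label{ode}
\dot x=\bar f(x),\qquad \bar f=\sum_i\nu_if(\cdot,i).
\end{equation}
Suppose that it has a stable limit cycle $\Gamma$ with occupation measure $\mu^0$. Nguyen, Du and Yin \cite[Theorem 4.1]{NDY} proved that a tight family of invariant measures $\mu^{\eps,\delta}$ converges to $\mu^0\otimes\nu$ when $\Gamma$ attracts all noncritical points. They require that $\delta/\eps$ have a limit and that the dominant noise be nonzero at every critical point. Du, Hening, Nguyen and Yin \cite[Theorem 1.1]{DHNY} allowed hyperbolic saddles under a similar condition. Neither theorem gives a rate.

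We first determine when the conditions on the noise and on the scales can be removed. The hypotheses of \cite{NDY} force $d=2$ and a single critical point $x^*$. For analytic systems, Theorem \ref{thm:iff} shows that
\[
\text{convergence holds for every noise and at all scales}\iff \dv\bar f(x^*)>0 .
\]
Only the obvious obstruction, an atom at an absorbing point, has to be excluded. At a hyperbolic source, in any dimension, sufficiency needs no analyticity. The hard case is a zero eigenvalue, where the proof uses the spiraling of trajectories onto $\Gamma$.

We then find the rates, also in the settings of \cite{NDY,DHNY}. Compact sets disjoint from $\Gamma$ have mass $O(e^{-c/(\eps+\delta)})$. Since tightness gives no rate at infinity, the remaining results concern the measures conditioned on a ball. For a hyperbolic cycle, the Wasserstein error is $O(\sqrt{\eps+\delta})$, and smooth observables have a full expansion in $\eps$ and $\delta$. For analytic data a suitable truncation has exponentially small error (Theorem \ref{thm:hyp}). For a planar cycle of multiplicity $k\ge3$, the Wasserstein rate is $(\eps+\delta)^{1/(k+1)}$, and transversal noise gives an expansion in powers of this quantity (Theorem \ref{thm:mult}). Every stable analytic planar cycle is of one of these two types.

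The tools we borrow are perturbed test functions \cite{Ku}, logarithmic Lyapunov functions built from a linear equation \cite{Kh,BS}, and the iteration of a Poisson equation \cite{TT,MS}.

Section \ref{sec:2} contains the assumptions and basic estimates. Sections \ref{sec:3} and \ref{sec:4} bound the mass near a critical point. Convergence is proved in Section \ref{sec:5}, and the rates in Section \ref{sec:6}. Section \ref{sec:7} gives examples.

\section{Assumptions and Preliminary Results}\label{sec:2}
A prime on a vector or matrix denotes transposition. We write $\bar g=\sum_i\nu_ig(\cdot,i)$, $\mu(g)=\int g\,d\mu$ and $\mu(K)=\mu(K\times\M)$. The flow of \eqref{ode} is $\varphi_t$, and
\[
\eta=\eps+\delta .
\]
The pair $(\eps,\delta)$ ranges over a set $\mathcal P\subset(0,1]\times[0,1]$ accumulating at the origin. This may be a curve or the whole square. Estimates are asserted for small $\eta$, with positive constants $c,C$ that do not depend on $(\eps,\delta)$.

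\begin{asp}\label{asp1}\leavevmode
\begin{enumerate}[(i)]
\item $f(\cdot,i)$ and $\sigma(\cdot,i)$ are locally Lipschitz, and solutions of \eqref{sde} do not explode.
\item Equation \eqref{ode} has an asymptotically stable periodic orbit $\Gamma$ of period $T$ and finitely many critical points $x_1,x_2,\dots$. Every solution tends to $\Gamma$ or to a critical point.
\item For each neighborhood $N$ of $x_j$, the solutions that start close enough to $x_j$ and leave $N$ tend to $\Gamma$ or to one of $x_1,\dots,x_{j-1}$.
\item For $(\eps,\delta)\in\mathcal P$, $\mu=\mu^{\eps,\delta}$ is an invariant probability measure that gives no mass to absorbing points. These are the points where $f(\cdot,i)$ and $\sqrt\delta\sigma(\cdot,i)$ vanish for every $i$.
\end{enumerate}
\end{asp}

Put $\mu^0(g)=T^{-1}\int_0^Tg(\varphi_tx)\,dt$ with $x\in\Gamma$. Condition (iii) holds when $\Gamma$ and hyperbolic critical points form a Morse decomposition, as in \cite{DHNY}, because solutions leave $N$ close to the unstable manifold. The papers \cite{H2,NDY} assume the following instead.
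\begin{enumerate}
\item[(H)] Each compact set contains finitely many critical points, and $\Gamma$ attracts uniformly every compact set that contains none.
\end{enumerate}
Under (H), $\Gamma$ is asymptotically stable and its basin is $\R^d$ minus a closed discrete set. The flow pushes every loop and every homotopy in the basin into a tubular neighborhood of $\Gamma$, so the basin has fundamental group $\mathbb Z$. Hence $d=2$ and there is exactly one critical point, which lies inside $\Gamma$. It is \emph{repelling}, meaning that it has a neighborhood which every other solution leaves. In particular, (ii) and (iii) hold.

Let $Zg=\int_0^\infty(e^{tQ}g-\bar g)\,dt$, acting on the variable $i$. Then $QZg=\bar g-g$ and $\bar{Zg}=0$. Moreover,
$2\,\bar{g\,Zg}=\sum_{i,j}\nu_iq_{ij}(Zg(j)-Zg(i))^2$.
The effective covariance is the symmetric matrix $\Sigma(x)$ defined by
\begin{equation}\label{Sigma}
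\beta'\Sigma\beta=2\eps\,\bar{(\beta'f)Z(\beta'f)}+\delta\,\bar{|\sigma'\beta|^2}
\asymp\eps\max_i|\beta'(f(x,i)-\bar f(x))|^2+\delta\max_i|\sigma(x,i)'\beta|^2 .
\end{equation}

\begin{asp}\label{asp2}
Each critical point $x^*$ satisfies one of the following conditions, in which $A=D\bar f(x^*)$.
\begin{enumerate}[(a)]
\item $\bar f$ is $C^1$ near $x^*$, and all eigenvalues of $A$ have positive real part.
\item $x^*$ is repelling and $\tr\Sigma(x^*)\ge c\eta$.
\item $\bar f$ is $C^1$ near $x^*$, $A$ is hyperbolic, and $\beta'\Sigma(x^*)\beta\ge c\eta$ for a unit vector $\beta$ normal to the stable subspace.
\item $f$ and $\sigma$ are real analytic on $\R^d$, (H) holds, and $\tr A>0$.
\end{enumerate}
\end{asp}

By \eqref{Sigma}, (b) contains the three cases of \cite{NDY}, and (c) those of \cite{DHNY}. Conditions (a) and (d) require no nondegeneracy and no relation between $\eps$ and $\delta$.

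The generator of \eqref{sde} is $\Lop=Q/\eps+\D$, where
\[
\D=\F+\delta\Sop,\qquad \F u=f\cdot\nabla u,\qquad \Sop u=\tfrac12\tr(\sigma\sigma'\nabla^2u).
\]
Invariance gives $\mu(\Lop g)=0$ for compactly supported $C^2$ functions. Applying this to $\eps Zg$ and to functions $u$ of $x$ alone, we get
\begin{equation}\label{id}
\mu(g)=\mu(\bar g)+\eps\mu(\D Zg),\qquad \mu(\D u)=0 .
\end{equation}

The first estimate below is essentially \cite[Lemma 2.3]{NDY}.

\begin{lm}\label{lm:finite}
Let $t,\gamma>0$ and $Y=\sup_{\tau\le t}|X(\tau)-\varphi_\tau x|$. Uniformly for $x$ in compact sets,
\[
\PP_{x,i}\{Y\ge\gamma\}\le Ce^{-c/\eta},\qquad \E_{x,i}\min(Y,1)\le C\sqrt\eta .
\]
\end{lm}

\begin{proof}
By localization, assume that the coefficients are bounded and Lipschitz. Gronwall's inequality bounds $Y$ by a constant times the suprema of $|\sqrt\delta\int\sigma\,dW|$ and $|\int(f(\varphi_\tau x,\alpha^\eps)-\bar f(\varphi_\tau x))d\tau|$. Integration by parts reduces the second integral to $\int(\1_j(\alpha^\eps)-\nu_j)d\tau$, $j\in\M$. By Dynkin's formula for $\eps Z\1_j$, this differs by $O(\eps)$ from a martingale whose jumps and predictable quadratic variation are $O(\eps)$. The martingale inequalities of Bernstein and Doob give the two bounds.
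\end{proof}

Call a point \emph{$c$-negligible} if it has a neighborhood of $\mu$-measure $O(e^{-c/\eta})$, and \emph{negligible} if this holds for some $c>0$. The $c$-negligible points form an open set, whose compact subsets have measure $O(e^{-c/\eta})$.

\begin{lm}\label{lm:basin}
If $\varphi_tx$ is $c$-negligible for some $t\ge0$, then so is $x$. For each neighborhood $U$ of $\Gamma$, there is $c>0$ such that all points of the basin of $\Gamma$ outside $U$ are $c$-negligible.
\end{lm}

\begin{proof}
Let $O$ be a neighborhood of $\varphi_tx$. From a small neighborhood $O_1$ of $x$, the process is in $O$ at time $t$ with probability at least $1/2$. Hence $\mu(O_1)\le2\mu(O)$.

Next take a compact neighborhood $U_0\subset U$ of $\Gamma$ in the basin, and $t$ with $\varphi_tU_0\subset\operatorname{int}U_0$. Then $\PP_{x,i}\{X(t)\notin U_0\}\le Ce^{-c/\eta}$ on $U_0$. If $K$ is a compact subset of the basin disjoint from $U_0$, choose $n$ with $\varphi_{nt}K\subset\operatorname{int}U_0$. For the stationary solution,
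\[
\tfrac12\mu(K)\le\PP\{X(0)\notin U_0,\ X(nt)\in U_0\}=\PP\{X(0)\in U_0,\ X(nt)\notin U_0\}\le nCe^{-c/\eta}.\qedhere
\]
\end{proof}

\section{Probability Estimates near a Critical Point}\label{sec:3}
Let $x^*=0$. In this section we assume that there is $c_*>0$ with the following property.
\begin{enumerate}
\item[$(*)$] For each neighborhood $N$ of $0$, all points close enough to $0$ whose averaged trajectories leave $N$ are $c_*$-negligible.
\end{enumerate}
Given a small $r_0$, put $N_0=\{|x|\le r_0\}$ and $S=\{r_0\le|x|\le2r_0\}$. Let $\chi\ge0$ be a smooth cutoff equal to $1$ on $N_0$ and supported in $N_0\cup S$. If $0$ is repelling, then $(*)$ gives $\mu(S)=O(e^{-c_*/\eta})$. Write $\Sigma=\Sigma(0)$ and $s^2=\tr\Sigma$.

The following approximation is uniform in $s$, which may be arbitrarily small or zero.

\begin{lm}\label{lm:test}
Let $\rho\in(0,1]$, $\rho\ge s$, and $r=(|x|^2+\rho^2)^{1/2}$. For $u\in C^4$ on the unit ball, put $w=\sum_{k=1}^4r^k|\nabla^ku|$. There is a $C^2$ function $\tilde u(x,i)$, vanishing outside the support of $u$, such that
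\[
|\tilde u-u|+r|\nabla(\tilde u-u)|+\big|\Lop\tilde u-\bar f\cdot\nabla u-\tfrac12\tr(\Sigma\nabla^2u)\big|\le o(1)\,w
\]
as $\eta\to0$, uniformly in $\rho$ and $u$.
\end{lm}

\begin{proof}
By \eqref{Sigma}, $\sqrt\eps|f|+\sqrt\delta|\sigma|\le Cr$. Write $f_0=f(0,\cdot)$ and $\sigma_0=\sigma(0,\cdot)$. For $\theta\in(0,1)$, let $f_\theta$ be $f$ mollified at scale $\theta r(x)$. Then $|f_\theta-f|\le C\theta r$ and $|\nabla^k(f_\theta-f_0)|\le C_\theta r^{1-k}$ for $k\le2$. Set
\[
g_1=f_\theta\cdot\nabla u+\tfrac\delta2\tr(\sigma_0\sigma_0'\nabla^2u),\qquad
g_2=\eps f_0'(\nabla^2u)Zf_0,\qquad \tilde u=u+\eps Z(g_1+g_2).
\]
We have
\[
\Lop\tilde u=(\bar g_1+\bar g_2)+(\D u-g_1)+\big(\eps\D Z(g_1+g_2)-g_2\big).
\]
The first bracket is $\bar f\cdot\nabla u+\frac12\tr(\Sigma\nabla^2u)+O(\theta w)$. The second is $O((\theta+\sqrt\delta)w)$.

The function $G=g_1+g_2-f_0\cdot\nabla u$ satisfies $r^k|\nabla^kG|\le C_\theta w$ for $k\le2$. Also $\eps\D Z(f_0\cdot\nabla u)=g_2+O(\sqrt\eps\,w)$. Therefore the third bracket, $\tilde u-u$ and $r\nabla(\tilde u-u)$ are bounded by $C_\theta\sqrt\eps\,w$. Let $\theta$ tend to $0$ slowly with $\eta$.
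\end{proof}

\begin{lm}\label{lm:a}
Under {\rm(a)} and $(*)$, the origin is negligible.
\end{lm}

\begin{proof}
Choose linear coordinates in which $x\cdot\bar f(x)\ge\lambda|x|^2$ near $0$, with $\lambda>0$. Take $u=\chi\log r^2$, so that $w\le C$. On $N_0$,
\[
\bar f\cdot\nabla u+\tfrac12\tr(\Sigma\nabla^2u)
=\frac{2x\cdot\bar f+s^2}{r^2}-\frac{2x'\Sigma x}{r^4}
\ge\frac{2(\lambda-s^2/\rho^2)|x|^2+s^2}{r^2}.
\]
If $s>0$, let $\rho$ be a large fixed multiple of $s$. The right side is then at least $c$, and $\mu(\Lop\tilde u)=0$ gives $\mu(N_0)\le C\mu(S)$. If $s=0$, the origin is absorbing and carries no mass. Letting $\rho\to0$ gives the same bound.
\end{proof}

\begin{lm}\label{lm:b}
Under {\rm(b)} and $(*)$, the origin is negligible.
\end{lm}

\begin{proof}
For each $(\eps,\delta)$, choose a unit vector $\beta$ with $\beta'\Sigma\beta\ge c\eta$. Put
\[
z=Z(\beta'f_0),\qquad m_i=\frac1{2\eta}\Big(\eps\sum_jq_{ij}(z_j-z_i)^2+\delta|\sigma(0,i)'\beta|^2\Big).
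\]
Then $m$ is bounded and $\bar m=\beta'\Sigma\beta/(2\eta)\ge c/2$. For small $\kappa>0$, let $r_0=\kappa^2$ and $G=\exp(\kappa(\beta'x+\eps z_i)/\eta)$. Since $Qz=-\beta'f_0$, Taylor's formula gives $\Lop G=\eta^{-1}(\kappa^2m_i+O(\kappa^3))G$ on $N_0\cup S$. For $u=(1+\eps\kappa^2Zm/\eta)G$ it follows that
\[
\Lop u=\eta^{-1}(\kappa^2\bar m+O(\kappa^3))G\ge c\kappa^2G/\eta .
\]
On this ball $|\log G|\le2\kappa^3/\eta+C$. Thus $\mu(\Lop(\chi u))=0$ yields $\mu(N_0)\le C_\kappa e^{4\kappa^3/\eta}\mu(S)$. Take $4\kappa^3<c_*$.
\end{proof}

\begin{lm}\label{lm:c}
Under {\rm(c)} and $(*)$, the origin is negligible.
\end{lm}

\begin{proof}
Let $P_u,P_s$ be the unstable and stable spectral projections of $A$, and put
\[
q(x)=\int_0^\infty\big(|e^{-tA}P_ux|^2-\gamma|e^{tA}P_sx|^2\big)dt .
\]
The positive part dominates $c(\beta'x)^2$. Hence $\tr(\Sigma\nabla^2q)\ge c\eta$ for a small fixed $\gamma>0$. Also $\bar f\cdot\nabla q\ge c|x|^2$ on a small ball $N$. Lemma \ref{lm:test} with $\rho=s$ gives $\tilde q=q+o(1)$ with bounded gradient and $\Lop\tilde q\ge c\eta$ on $N$.

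Every trajectory from a point $x\ne0$ with $q(x)\ge0$ leaves $N$. So, for small $r_0$ and then small $\gamma_1>0$, all points of $S\cap\{q\ge-2\gamma_1\}$ are $c_*$-negligible. By convexity, $G=e^{\kappa\tilde q/\eta}$ satisfies $\Lop G\ge c\kappa G$. From $\mu(\Lop(\chi G))=0$ we obtain
\[
c\kappa\,\mu(\chi G)\le C\mu(G\1_S)\le Ce^{(C\kappa-c_*)/\eta}+Ce^{-\kappa\gamma_1/\eta}.
\]
For small $\kappa$ this is $O(e^{-c_1/\eta})$ with $c_1>0$. Finally, $G\ge e^{-c_1/(2\eta)}$ on a fixed neighborhood of $0$.
\end{proof}

\section{A Critical Point with a Zero Eigenvalue}\label{sec:4}
We now assume (d), with $x^*=0$. By (H), $A$ has no eigenvalue with negative real part. In view of Lemma \ref{lm:a}, we may suppose that its eigenvalues are $0$ and $\lambda>0$. The noise can then stabilize the motion along the center manifold, so we must show that the process leaves this curve.

Regard vector fields as derivations, and let $\sigma_{il}$ be the columns of $\sigma(\cdot,i)$. Then
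\[
\D=F_i+\frac\delta2\sum_l\sigma_{il}^2,\qquad F_i=f(\cdot,i)-\frac\delta2\sum_l(\sigma_{il}\cdot\nabla)\sigma_{il}.
\]
Put $V_0=\sum_i\nu_iF_i$. Write $F_i-V_0=\sum_ae_a(i)Y_a$, where $(e_a)$ is a basis of the $\nu$-centered functions on $\M$. Let $V_1,\dots,V_n$ list the fields $\sqrt\eps\,Y_a$ and $\sqrt\delta\,\sigma_{il}$.

Two applications of \eqref{id} give
$\mu\big(\bar{\D u}+\eps\bar{\D Z\D u}+\eps^2(\D Z)^2\D u\big)=0$.
Expanding in powers of $\sqrt\eps$, we get, for $u\in C_c^6(\R^2)$,
\begin{equation}\label{eff}
|\mu(\A u)|\le C\sqrt\eps\,\mu([u]),\qquad \A=V_0+\sum_{a,b\ge1}H_{ab}V_aV_b .
\end{equation}
Here $[u]$ is the sum of all $|V_{b_1}\cdots V_{b_j}u|$ with $1\le j\le6$ and $0\le b_1,\dots,b_j\le n$. The constant matrix $H$ has the block $(\bar{e_aZe_b})$ for the switching fields and the diagonal entry $\nu_i/2$ for $\sqrt\delta\,\sigma_{il}$. In particular, $H+H'$ is positive definite.

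By the converse Lyapunov theorem \cite{W}, there is a smooth $\Phi\ge0$ on $\R^2\setminus\{0\}$ that vanishes exactly on $\Gamma$, tends to $\infty$ at $0$ and at infinity, and satisfies $\bar f\cdot\nabla\Phi<0$ off $\Gamma$. Let $D_0$ be the union of $\{\Phi\le1\}$ and the region inside $\Gamma$. Let $D$ be a closed disc containing $D_0$ in its interior. We write $\wedge$ for the determinant of two vectors.

\begin{lm}\label{lm:div}
For small $\delta$ and $a\ge1$, we have $V_a=t_ak_aV_0+c_aR_a$ on $D$. Here $t_a\in\{\sqrt\eps,\sqrt\delta\}$, and the function $k_a$ and the field $R_a$ are analytic in $(x,\delta)$ near $D\times\{0\}$. For each $a$, either $c_a\equiv0$, or $c_a=t_a\delta^{l}$ for an integer $l\ge0$ and $\bar f\wedge R_a(\cdot,0)\not\equiv0$.
\end{lm}

\begin{proof}
Write $V_a=t_aY$, with $Y$ analytic in $(x,\delta)$. Suppose first that $V_0\wedge Y\equiv0$. Then $Y=kV_0$ with $k$ analytic. This is clear away from the origin. At the origin, one component of $V_0$ has nonzero $x$-differential and is therefore a prime germ. It does not divide the other component, because $0$ is an isolated zero of $\bar f$. Hence it divides the corresponding component of $Y$.

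Otherwise $V_0\wedge Y=\delta^l\Delta$ with $\Delta(\cdot,0)\not\equiv0$. If $l\ge1$, the same argument at $\delta=0$ gives $Y=kV_0+\delta Y_1$, with $V_0\wedge Y_1=\delta^{l-1}\Delta$. Repeat until the exponent is zero.
\end{proof}

In this section put $s=\max_ac_a\le\sqrt\eta$. It measures the part of the noise that is not parallel to the drift. The local estimate will lose a factor $\log(1/s)$, which cannot be bounded in terms of $\eta$. The next lemma compensates for that loss.

\begin{lm}\label{lm:shell}
If $K$ is a compact set strictly inside $\Gamma$ and $0\notin K$, then $\mu(K)\le Cs$.
\end{lm}

\begin{proof}
Let $\vartheta=G(\Phi)$ inside $\Gamma$ and $\vartheta=0$ elsewhere. Here $G$ is smooth and nondecreasing, equals $0$ near $0$ and $1$ near $\infty$, and has $G'>0$ on $\Phi(K)$. For small $\delta$, we have $V_0\vartheta\le0$ everywhere and $V_0\vartheta\le-c$ on $K$. Moreover, $V_0$ points into $D_0$ along its boundary.

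Cut $V_0$ off outside $D$ and let $\psi_t$ be its flow. The derivatives of $\psi_t$ up to order six grow at most exponentially in $|t|$, uniformly in $\delta$. Thus, for a large fixed $\kappa$,
\[
\Psi=\int_\R\omega(t)\,\vartheta\circ\psi_t\,dt,\qquad \omega(t)=1/\cosh(\kappa t),
\]
is bounded in $C^6$. It vanishes outside $D_0$: from such a point the backward orbit avoids $D_0$, and $\vartheta$ cannot increase along the forward orbit. The function
\[
w=-V_0\Psi=\int_\R\omega(t)\,|V_0\vartheta|\circ\psi_t\,dt
\]
is at least $c$ on $K$. Since $|\omega^{(j)}|\le C_j\omega$, integration by parts gives $|V_0^jw|\le C_jw$. By Lemma \ref{lm:div},
\[
\A\Psi=-w+O(\sqrt\eta\,w+s),\qquad [\Psi]\le C(w+s).
\]
Now \eqref{eff} gives $\mu(w)\le Cs$.
\end{proof}

Choose linear coordinates $(x,z)$ in which $A=\operatorname{diag}(0,\lambda)$. The field $V_0$ has a local center manifold $z=h(x,\delta)$, jointly of any prescribed finite smoothness. The Taylor series $\hat h$ of $h(\cdot,0)$ is uniquely determined. In the coordinates $(x,y)$, with $y=z-h(x,\delta)$, write
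\[
V_b=p_b(x)\partial_x+g_b(x)\partial_y\quad\text{on }\{y=0\}.
\]
Then $g_0=0$ and $V_0y=\lambda_1y$, where $\lambda_1\to\lambda$ as $(x,y,\eps,\delta)\to0$. In the same limit, $p_b$ and $\partial_xp_b$ tend to $0$ for every $b\ge0$.

\begin{lm}\label{lm:order}
There is an integer $M$ such that, for a center manifold of class $C^{M+20}$, the following holds. For each $a\ge1$ there is $m_a\le M$ such that, for small $x$ and $\delta$,
\[
|g_a^{(j)}|\le Cc_a\quad(j\le M+15),\qquad |g_a^{(m_a)}|\ge c\,c_a .
\]
Moreover, for every small fixed $r_0$, we have $|y|+\sum_a|g_a|\ge cs$ on $S$.
\end{lm}

\begin{proof}
Let $\Delta\not\equiv0$ be analytic on $D$. We claim that the formal series $\Delta(x,\hat h(x))$ is nonzero. Otherwise $\hat h$ converges, by the theorems of Weierstrass and Puiseux. Its graph is then an invariant arc on which $\Delta$ vanishes. For a point $p\ne0$ of this arc, the analytic function $t\mapsto\Delta(\varphi_tp)$ vanishes for all $t\ge0$. This trajectory spirals onto $\Gamma$. It meets each short normal segment to $\Gamma$ in infinitely many points accumulating on $\Gamma$. So $\Delta$ vanishes on all these segments, and hence identically. This proves the claim.

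By Lemma \ref{lm:div}, $g_a=c_a\gamma_a(x,\delta)$, where $\gamma_a=(R_ay)|_{y=0}$. At $\delta=0$ we have $p_0\gamma_a=\bar f\wedge R_a$ on the center manifold. Unless $c_a\equiv0$, the claim shows that $\gamma_a(\cdot,0)$ has finite order $m_a$ at $0$, bounded in terms of $\hat h$ and $R_a$. In particular, it has no other zero nearby. All assertions follow by continuity.
\end{proof}

We next embed the motion near the origin in a linear system. A \emph{word} is either $\emptyset$ or a sequence $ab_1\cdots b_j$, with $a\ge1$, $j\ge0$ and $b_1,\dots,b_j\ge0$. Call it \emph{short} if it is empty or $j\le M$, and \emph{long} otherwise. Define
\[
v_\emptyset=y,\qquad v_{ab_1\cdots b_j}=(p_{b_j}\partial_x)\cdots(p_{b_1}\partial_x)g_a .
\]
Let $v$ be the vector of the $v_w$ with $w$ short. Define constant matrices $J_0,\dots,J_n$ as follows: $(J_0\xi)_\emptyset=\lambda\xi_\emptyset$, $(J_b\xi)_w=\xi_{wb}$ whenever $wb$ is a short word, and all other components are zero.

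\begin{lm}\label{lm:lin}
As $(x,y,\eps,\delta)\to0$,
\begin{equation}\label{lin}
V_{b_1}\cdots V_{b_j}v=J_{b_j}\cdots J_{b_1}v+o(1)|v|,\qquad 1\le j\le6 .
\end{equation}
If $s>0$, every zero of $v$ near the origin is absorbing.
\end{lm}

\begin{proof}
Let $\ell=\max_b|p_b(x)|$. For $j\le M+6$,
\begin{equation}\label{leib}
v_{ab_1\cdots b_j}=p_{b_1}\cdots p_{b_j}g_a^{(j)}+o(1)\sum_{i<j}\ell^i|g_a^{(i)}| .
\end{equation}
Indeed, the coefficient of $g_a^{(i)}$ is a sum of products of $j$ derivatives of the $p_b$, of total order $j-i$. Set aside $i$ undifferentiated factors. Among the other $j-i$ factors one has order at most one, and so is $o(1)$.

Taking every $b_k$ in \eqref{leib} to be an index attaining $\ell$, we get
\begin{equation}\label{jets}
\sum_{i\le M}\ell^i|g_a^{(i)}|\le C|v| .
\end{equation}
For $i>M$, Lemma \ref{lm:order} gives $\ell^i|g_a^{(i)}|\le C\ell\cdot\ell^{m_a}|g_a^{(m_a)}|=o(1)|v|$. By \eqref{leib}, $v_w=o(1)|v|$ for long words.

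Call a sum $\sum_we_wv_w$ \emph{small} if the $e_w$ and their derivatives are bounded and $e_w\to0$ for short $w$. Small sums are $o(1)|v|$. Except for $V_0y=\lambda_1y$, we have $V_bv_w=v_{wb}+ey$, where $e$ and its derivatives are $O(\sqrt\eta)$. So the components of $V_bv-J_bv$ are small sums. Also, $V_b$ maps small sums to small sums, because its coefficients tend to zero. Six iterations, for which the chosen smoothness suffices, prove \eqref{lin}.

If $v=0$ and $s>0$, then $y=0$, all $g_a$ vanish, and \eqref{jets} forces $\ell=0$. Thus all $V_b$ vanish at this point, and it is absorbing.
\end{proof}

Let $\widetilde W$ be a Brownian motion with covariance $H+H'$, and let $\A_0$ be the generator of
\[
d\xi=\Big(J_0+\sum_{a,b\ge1}H_{ab}J_bJ_a\Big)\xi\,dt+\sum_{a\ge1}J_a\xi\,d\widetilde W_a .
\]

\begin{lm}\label{lm:lyap}
There is a function $F$, smooth off the origin, such that $\A_0F\ge\lambda/2$ and $F(t\xi)=F(\xi)+\log t$ for $t>0$.
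\end{lm}

\begin{proof}
For $w\ne\emptyset$, $\xi_w(t)$ is a linear combination of iterated integrals of $(t,\widetilde W)$ of order at most $M$. Its $L^2$ norm grows at most polynomially. Hence $e^{-\lambda t}\xi_\emptyset(t)$ lies in the sum of the Wiener chaoses of order at most $M+1$. It converges in $L^2$ to a variable $\zeta(\xi(0))$ that is linear in $\xi(0)$.

We show that $q(\xi)=\E\zeta(\xi)^2$ is positive definite. By the Markov property, $q(\xi(0))=e^{-2\lambda t}\E q(\xi(t))$. So the process cannot leave the kernel of $q$. Its martingale and drift parts at $t=0$ show that this kernel is invariant under $J_1,\dots,J_n$, and then under $J_0$. Suppose that it contains a nonzero vector, and choose a longest word with a nonzero component. Applying the matrices indexed by the letters of this word, last letter first, produces a nonzero multiple of the coordinate vector $e_\emptyset$. But $\zeta(e_\emptyset)=1$, a contradiction.

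It follows that $\|\xi_\emptyset(t)\|_{L^2}\ge ce^{\lambda t}|\xi(0)|$ for large $t$. The Carbery--Wright inequality \cite{CW} states that a nonzero polynomial $P$ of degree at most $m$ in Gaussian variables satisfies
\[
\PP\{|P|\le u\|P\|_{L^2}\}\le Cmu^{1/m},\qquad u>0,
\]
with an absolute constant $C$. It passes to $L^2$ limits, and gives $\E\log|\xi(t)|\ge\log|\xi(0)|+\lambda t-C$. For a large fixed $t$, put
\[
F(\xi(0))=\frac1t\int_0^t\E\log|\xi(\tau)|\,d\tau .
\]
This function is smooth, because the fundamental matrix and its inverse have all moments. Finally, $\A_0F=t^{-1}(\E\log|\xi(t)|-\log|\xi(0)|)\ge\lambda/2$.
\end{proof}

\begin{lm}\label{lm:d}
Under {\rm(d)}, the origin is negligible.
\end{lm}

\begin{proof}
Suppose that $s>0$. By \eqref{lin}, the chain rule and homogeneity, we can fix $r_0$ so that
\[
\A(F\circ v)\ge\lambda/3,\qquad [F\circ v]\le C\qquad\text{on }(N_0\cup S)\cap\{v\ne0\}.
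\]
On $S$, Lemma \ref{lm:order} gives $|F\circ v|\le C\log(1/s)$. Let $G$ be smooth, constant on $(-\infty,-2]$, and the identity on $[-1,\infty)$. Apply \eqref{eff} to $\chi\,mG(F(v)/m)$ and let $m\to\infty$. The zeros of $v$ carry no mass, so dominated convergence yields
\[
\mu(N_0)\le C\log(1/s)\,\mu(S).
\]
By Lemmas \ref{lm:basin} and \ref{lm:shell}, $\mu(S)\le C\sqrt s\,e^{-c/\eta}$. Hence $\mu(N_0)\le Ce^{-c/\eta}$.

Suppose that $s=0$. Then $\mu(S)=0$ and $V_a=t_ak_aV_0$. The function $u=y^2+\int_0^xp_0$ satisfies
\[
V_0u=2\lambda_1y^2+p_0(p_0+o(1)y)\ge c(y^2+p_0^2).
\]
Each $V_{b_1}\cdots V_{b_j}u$ is a quadratic form in $(y,p_0)$ with bounded coefficients. These coefficients are $O(\sqrt\eta)$ if some $b_k\ne0$. Applying \eqref{eff} to $\chi u$ shows that the mass in $N_0$ is carried by $\{y=p_0=0\}$. These points are absorbing, so $\mu(N_0)=0$.
\end{proof}

\section{Convergence of the Invariant Measures}\label{sec:5}
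\begin{thm}\label{thm:conv}
Let Assumptions \ref{asp1} and \ref{asp2} hold. For every compact set $K$ disjoint from $\Gamma$,
\[
\mu^{\eps,\delta}(K)\le C\exp\Big(-\frac c{\eps+\delta}\Big).
\]
If the family is tight, then $\mu^{\eps,\delta}\to\mu^0\otimes\nu$ weakly as $\eps+\delta\to0$.
\end{thm}

\begin{proof}
Take a compact neighborhood $U$ of $\Gamma$ in its basin, disjoint from $K$. We prove by induction that there is $c_j>0$ such that all points outside $U$ tending to $\Gamma,x_1,\dots,x_j$ are $c_j$-negligible. The case $j=0$ is Lemma \ref{lm:basin}. The statement for $j-1$ and Assumption \ref{asp1}(iii) give $(*)$ at $x_j$. By Lemma \ref{lm:a}, \ref{lm:b}, \ref{lm:c} or \ref{lm:d}, $x_j$ is negligible. Lemma \ref{lm:basin} extends this, with the same exponent, to all points tending to $x_j$. The bound follows by compactness.

The first marginal of a weak limit is thus carried by $\Gamma$. It is invariant under $\varphi_t$ by Lemma \ref{lm:finite}, so it equals $\mu^0$. By \eqref{id}, the limit is $\mu^0\otimes\nu$.
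\end{proof}

\begin{thm}\label{thm:iff}
Let $\bar f$ be real analytic and satisfy {\rm(H)}, and let $x^*$ be its critical point. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\dv\bar f(x^*)>0$.
\item For every nonexplosive system \eqref{sde} with analytic coefficients and averaged field $\bar f$, every tight family of invariant measures giving no mass to absorbing points converges to $\mu^0\otimes\nu$ as $(\eps,\delta)\to(0,0)$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:conv} shows that (1) implies (2). Suppose that (1) fails, and let $x^*=0$. Since no eigenvalue of $A$ has negative real part, both have real part zero.

Modifying the function $\Phi$ of Section \ref{sec:4} and composing it with a rapidly increasing function, we obtain a smooth proper $\Phi_1\ge0$ on $\R^2$ with $\bar f\cdot\nabla\Phi_1\to-\infty$ at infinity. Take a symmetric chain on $\{1,2\}$, a unit vector $e$, and
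\[
f(x,i)=\bar f(x)+(-1)^i\psi(x)e,\qquad \sigma(x)=\psi(x)\big(x,\ |x|^2I\big)\in\R^{2\times3}.
\]
Choose $\psi>0$ analytic and so small at infinity that $\Lop\Phi_1\le\bar f\cdot\nabla\Phi_1+C$. Then there is no explosion, and invariant measures exist and form a tight family. There are no absorbing points.

Fix $\delta>0$, and let $m$ be a limit of first marginals as $\eps\to0$. By \eqref{id}, $m(Lu)=0$ for $u\in C_c^\infty$, where $L=\bar f\cdot\nabla+\delta\Sop$. Choose a Euclidean norm $\|\cdot\|$ for which $V=\|x\|^{1/2}$ satisfies $Ax\cdot\nabla V\le\delta\psi(0)^2V/16$. Since $\Sop V=-(\psi(0)^2/8+o(1))V$, we have $LV<0$ on a punctured neighborhood of $0$.

Let $u=G(V)$, where $G$ is smooth, concave, the identity near $0$, and constant beyond a small level. Then $Lu\le0$ off the origin, with strict inequality near it. Cutting $u$ off at radius $\rho$ changes $Lu$ by $O(\rho^{1/2})$, so $\int_{x\ne0}Lu\,dm=0$. Thus $m$ vanishes on a punctured neighborhood of $0$. On $\R^2\setminus\{0\}$ the operator $L$ is elliptic with analytic coefficients. So $m$ has an analytic density there, which must be zero.

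Hence $m$ is the point mass at $0$. Choosing $\eps=\eps(\delta)$ small enough gives a family that concentrates at $x^*$, and (2) fails.
\end{proof}

For $C^\infty$ coefficients satisfying (H), the same construction works when $\tr A=0$, with the strong maximum principle in place of analyticity. Condition (a) applies when $\tr A>0$ and $\det A>0$. We do not settle the remaining case of nonanalytic coefficients with $\tr A>0=\det A$.

\section{Rates of Convergence: Two Cases}\label{sec:6}
Throughout this section, Assumptions \ref{asp1} and \ref{asp2} hold and the family is tight. Fix a ball $B$ containing $\Gamma$ in its interior, and let $\mu_B$ be $\mu$ conditioned on $B\times\M$. For $1\le p<\infty$, let $\W_p$ be the $p$-Wasserstein distance between its first marginal and $\mu^0$. Observables $g(x,i)$ are bounded and measurable.

For such observables, a drift condition removes the conditioning. Suppose that a $C^2$ function $\Phi\ge0$ satisfies $\D\Phi\le-1$ outside a fixed compact set for small $\delta$. Modify $\Phi$ to vanish near $\Gamma$. Dynkin's formula and Theorem \ref{thm:conv} then give $\mu(B^c)=O(e^{-c/\eta})$.

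Let $U\subset B$ be a small neighborhood of $\Gamma$, and put $\av g=\mu_B(g\1_U)$. Let $d_\Gamma$ be the distance to $\Gamma$. When the coefficients are smooth near $\Gamma$, let $\theta(x)\in\R/T\mathbb Z$ be the time coordinate of the nearest point of $\Gamma$. By a cutoff and Theorem \ref{thm:conv}, the identities \eqref{id} hold for $\av\cdot$ up to $O(e^{-c/\eta})$ times the $C^3(U)$ norm of the test function. With the same error, they give
\begin{equation}\label{id2}
\av{\bar f\cdot\nabla u+\delta\Sop u+\eps\D Z\F u}=0,\qquad u=u(x).
\end{equation}

\begin{lm}\label{lm:W}
Let the coefficients be smooth near $\Gamma$, and let $h\to0$ with $\eta=o(h)$. Suppose that $\av{d_\Gamma^2}=O(h^2)$, and that $\av g=o(h)$ for each smooth $g(x)$ vanishing on $\Gamma$. Then $\W_p=\av{d_\Gamma^p}^{1/p}+o(h)$.
\end{lm}

\begin{proof}
The lower bound is immediate. Let $\Delta$ be the supremum of $|\av{\1_I(\theta)}-|I|/T|$ over arcs $I$. Projection onto $\Gamma$ followed by monotone rearrangement gives $\W_p\le\av{d_\Gamma^p}^{1/p}+C\Delta+O(e^{-c/\eta})$. It remains to show that $\Delta=o(h)$.

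Write $\bar f\cdot\nabla\theta=1+b$, where $b$ vanishes on $\Gamma$. Let $G_I$ be $\1_I-|I|/T$ mollified at scale $\tau=\sqrt{\eta h}$. Apply \eqref{id2} to a periodic primitive of $G_I$. The first two derivatives of $G_I$ are $O(\tau^{-1})$ and $O(\tau^{-2})$, and are supported on two arcs of length $O(\tau)$. Hence
\[
\av{G_I}+\av{G_Ib}=O\big(\eta+(\eta/\tau)(\tau+\Delta)\big).
\]
Squeezing indicators between mollified ones, we get $\Delta\le C\tau+2\sup_I|\av{G_Ib}|=O(h)$.

Now mollify $G_I$ at a fixed scale $\kappa$. By the Cauchy--Schwarz inequality, this changes $\av{G_Ib}$ by at most $C(\kappa+\tau+\Delta)^{1/2}h$. The resulting functions form a precompact family in $C^1$ and vanish on $\Gamma$, so their means are uniformly $o(h)$. Letting $\kappa\to0$ gives $\Delta=o(h)$.
\end{proof}

\subsection{Hyperbolic cycles}
Here $\bar f$ is $C^1$ near $\Gamma$, and the nontrivial Floquet multipliers lie in the open unit disc. Take $U$ forward invariant.

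If the coefficients are smooth near $\Gamma$, the asymptotic phase $\varpi:U\to\Gamma$ is smooth and commutes with the flow, and $\varphi_t-\varphi_t\circ\varpi$ tends to zero exponentially with all derivatives; see \cite{G,HPS}. For smooth $g$, put $\Lambda_{00}(g)=\mu^0(\bar g)$. Let $u_0$ be the mean-zero primitive of $\Lambda_{00}(g)-\bar g$ along $\Gamma$. Then
\[
\G g=u_0\circ\varpi+\int_0^\infty(\bar g\circ\varphi_t-\bar g\circ\varphi_t\circ\varpi)\,dt
\]
is smooth and solves $\bar f\cdot\nabla\G g=\Lambda_{00}(g)-\bar g$. Define
\[
\T_1g=\F Z(g+\F\G g),\qquad \T_2g=\Sop\G g,\qquad \T_3g=\Sop Z(g+\F\G g),
\]
and define functionals $\Lambda_{jl}$ by the formal identity
\[
\sum_{j,l\ge0}\eps^j\delta^l\Lambda_{jl}=\Lambda_{00}\,(I-\eps\T_1-\delta\T_2-\eps\delta\T_3)^{-1}.
\]
Give $\T_1$ and $\T_2$ weight one, and $\T_3$ weight two.

\begin{lm}\label{lm:gev}
Let $f,\sigma,g$ be analytic near $\Gamma$. If $U$ is small enough, every product $P$ of the $\T_j$ of total weight $n\ge1$ satisfies $\|Pg\|_{C^4(U)}+\|\G Pg\|_{C^4(U)}\le(Cn)^n$.
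\end{lm}

\begin{proof}
Use analytic Floquet coordinates $(\phi,y)\in\R/2T\mathbb Z\times\R^{d-1}$ on a double cover. In them,
\[
\bar f=\partial_\phi+Jy\cdot\nabla_y+O(|y|)\partial_\phi+O(|y|^2)\cdot\nabla_y ,
\]
and the eigenvalues $\lambda_j$ of $J$ have negative real part. After a complex linear change of $y$, $J$ is diagonal up to an arbitrarily small matrix. For $u=\sum u_{m\alpha}e^{\mathrm i\pi m\phi/T}y^\alpha$, consider the algebra norms
\[
\|u\|_\rho=\sum|u_{m\alpha}|\,r^{|\alpha|}e^{\rho(|m|+|\alpha|)},\qquad \rho_0\le\rho\le2\rho_0 ,
\]
with $\rho_0$ and $r$ small. Let $\|u\|_\rho^*$ be the same sum with the extra factor $|m|+|\alpha|$.

The diagonal part of $\bar f$ multiplies each mode by $\mathrm i\pi m/T+\sum_j\alpha_j\lambda_j$, whose modulus is at least $c(|m|+|\alpha|)$. The rest of $\bar f$ has norm at most $c/2$ from $\|\cdot\|_\rho^*$ to $\|\cdot\|_\rho$ when $r$ is small. A Neumann series therefore solves $\bar f\cdot\nabla u=\text{const}-\bar g$, with $\|u\|_\rho^*\le C\|\bar g\|_\rho$. Integration over $\Gamma$ identifies the constant as $\Lambda_{00}(g)$. Continuous first integrals near $\Gamma$ are constant, so $u$ equals $\G g$ up to a constant.

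Thus $\G$ gains one derivative. Each further derivative costs $C/\tau$ when $\rho$ decreases by $\tau$. So an operator $\T_j$ of weight $w$ costs $(C/\tau)^w$. Take $\tau=\rho_0/n$, and take $U$ so small that $\|\cdot\|_{\rho_0}$ dominates the $C^4(U)$ norm.
\end{proof}

\begin{thm}\label{thm:hyp}
Let $\Gamma$ be hyperbolic, in any dimension.
\begin{enumerate}[\rm(1)]
\item $\W_1\le C\sqrt{\eps+\delta}$.
\item If $f,\sigma,g$ are smooth near $\Gamma$, then for every $n\ge1$,
\[
\mu_B^{\eps,\delta}(g)=\sum_{j+l<n}\eps^j\delta^l\Lambda_{jl}(g)+O\big((\eps+\delta)^n\big).
\]
\item If they are analytic near $\Gamma$, then $|\Lambda_{jl}(g)|\le C^{j+l+1}(j+l)!$. For a small fixed $\kappa>0$ and $n=\lfloor\kappa/(\eps+\delta)\rfloor$, the error in {\rm(2)} is $O(e^{-c/(\eps+\delta)})$.
\item If $f,\sigma$ are smooth near $\Gamma$, then $\W_p\le C_p\sqrt{\eps+\delta}$ for every $p$. Moreover,
\[
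\W_2^2=a_1\eps+a_2\delta+o(\eps+\delta),\qquad a_1\eps+a_2\delta=\frac12\int\tr(\Sigma\nabla^2u)\,d\mu^0,
\]
where $u=\int_0^\infty d_\Gamma^2\circ\varphi_t\,dt$. Here $a_1>0$ unless all $f(\cdot,i)$ are tangent to $\Gamma$, and $a_2>0$ unless all columns of all $\sigma(\cdot,i)$ are.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For the stationary solution, the events $\{X(0)\in U,X(t)\notin U\}$ and $\{X(0)\notin U,X(t)\in U\}$ have the same probability. By Theorem \ref{thm:conv} and Lemma \ref{lm:finite}, it is exponentially small, uniformly for bounded $t$. Hence $\av g=\av{g\circ\varphi_t}+O(\sqrt\eta)$, uniformly over functions $g(x)$ with bounded Lipschitz norm. Choosing $t$ with $d_\Gamma\circ\varphi_t\le d_\Gamma/2$ on $U$ gives $\av{d_\Gamma}=O(\sqrt\eta)$. Since $T^{-1}\int_0^Tg\circ\varphi_t\,dt=\mu^0(g)+O(d_\Gamma)$, the claim follows by Kantorovich duality.

(2) The function $g_1=g+\F\G g$ has $\bar g_1=\Lambda_{00}(g)$. Apply the second identity in \eqref{id} to $\G g$ and the first to $g_1$. This gives
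\begin{equation}\label{rec}
\av g=\Lambda_{00}(g)+\av{(\eps\T_1+\delta\T_2+\eps\delta\T_3)g}+O\big(e^{-c/\eta}(\|g\|_{C^4}+\|\G g\|_{C^4})\big).
\end{equation}
Iterate \eqref{rec}, stopping each term when its weight first reaches $n$ or $n+1$.

(3) There are at most $3^m$ products of weight $m$. Lemma \ref{lm:gev} gives the bound on $\Lambda_{jl}(g)$. It also bounds the error of the preceding iteration by
\[
(Cn\eta)^n+(Cn\eta)^{n+1}+Ce^{-c/\eta}\sum_{m<n}(Cn\eta)^m .
\]
Take $C\kappa<1/2$.

(4) The operator $\G$ does not lower the order of vanishing on $\Gamma$. So a product of weight $m$ lowers it by at most $2m$, and (2) gives $\av{d_\Gamma^{2n}}=O(\eta^n)$. It also gives $\av g=O(\eta)$ when $g$ vanishes on $\Gamma$. Hence Lemma \ref{lm:W} applies with $h=\sqrt\eta$.

For $g=d_\Gamma^2$ we have $\G g=u$, and $\nabla u=0$ on $\Gamma$. Therefore $\eps\Lambda_{10}(g)+\delta\Lambda_{01}(g)=\frac12\int\tr(\Sigma\nabla^2u)\,d\mu^0$. Finally, $u\asymp d_\Gamma^2$, so the Hessian of $u$ on $\Gamma$ is nonnegative and its kernel is the tangent line. The last assertion follows from \eqref{Sigma}.
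\end{proof}

\subsection{Multiple cycles}
Let $d=2$, with coefficients smooth near $\Gamma$. Suppose that the return map is $y\mapsto y-cy^k+O(y^{k+1})$, with $c>0$ and $k\ge3$ odd. Every stable analytic cycle that is not hyperbolic has this form.

There is a smooth transversal coordinate $y$, vanishing on $\Gamma$, with
\begin{equation}\label{nf}
\bar f\cdot\nabla y=-y^k+O(y^{k+1}).
\end{equation}
To construct it, start from the signed distance and remove the linear term by a periodic factor. If the leading term is $c_j(\theta)y^j$, subtract from $y$ the product of $y^j$ and a primitive of $c_j-\mu^0(c_j)$. This makes $c_j$ constant. The constant is zero for $j<k$ and negative for $j=k$, and a rescaling gives \eqref{nf}. Put
\[
h=(\eps+\delta)^{1/(k+1)},\qquad a^{\eps,\delta}=\frac12\int\nabla y'\,\Sigma\,\nabla y\,d\mu^0 ,
\]
and let $\gamma$ be the probability law with density proportional to $\exp(-z^{k+1}/(k+1))$. The quantity $a^{\eps,\delta}$ is linear in $(\eps,\delta)$. Its coefficients are positive under the same conditions as in Theorem \ref{thm:hyp}(4).

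\begin{thm}\label{thm:mult}
For every $p\ge1$,
\[
\W_p=\Big(\int|z|^pd\gamma\int|\nabla y|^{-p}d\mu^0\Big)^{1/p}(a^{\eps,\delta})^{1/(k+1)}+o(h).
\]
If $a^{\eps,\delta}\ge c\eta$ and $g$ is smooth near $\Gamma$, there are bounded functions $\Lambda_j(g,\cdot)$ such that, for every $n\ge2$,
\[
\mu_B^{\eps,\delta}(g)=\mu^0(\bar g)+\sum_{j=2}^{n-1}h^j\Lambda_j(g,\eps/\eta)+O(h^n).
\]
\end{thm}

\begin{proof}
Apply \eqref{id2} to $y^{2m}$ with $m\ge2$. By \eqref{nf},
\[
\av{y^{2m+k-1}}\le C\big(\eta\av{y^{2m-2}}+\eta^2\av{|y|^{2m-3}}+e^{-c/\eta}\big).
\]
H\"older's inequality shows that all moments of $z=y/h$ are bounded.

Let $\mathcal C$ be the class of smooth functions $G(\theta,z,i)$ whose derivatives of every order grow at most polynomially in $z$. They may depend on $\eps/\eta$, with uniform bounds. Write $G\approx0$ if there are $G_j\in\mathcal C$ such that $\av G=\sum_{j=1}^{n-1}h^j\av{G_j}+O(h^n)$ for all $n$.

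In the variables $(\theta,z)$, the coefficients of $h\F$ and $h^2\Sop$ are smooth functions of $(\theta,hz,h)$. We expand them by Taylor's formula and control the remainders by the moment bounds. Since $\eta=h^{k+1}$, we obtain, for $G$, $u(\theta,z)$ and $w(z)$ in $\mathcal C$,
\begin{equation}\label{three}
G-\bar G\approx0,\qquad \partial_\theta u\approx0,\qquad a\,\partial_z^2w-z^k\partial_zw\approx0,\qquad\text{where } a=a^{\eps,\delta}/\eta .
\end{equation}
The first relation is \eqref{id}, because $\eps\D$ has order $h^k$. The second is \eqref{id2}, whose leading term is $\partial_\theta u$. For the third, apply \eqref{id2} to $w$ and divide by $h^{k-1}$. The leading term is
\[
-z^k\partial_zw+\Big(\frac\delta{2\eta}|\sigma'\nabla y|^2+\frac\eps\eta(f\cdot\nabla y)Z(f\cdot\nabla y)\Big)\Big|_\Gamma\,\partial_z^2w .
\]
The first two relations allow us to replace the bracket by its mean over $(\theta,i)$, which is $a$.

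Consider a sequence along which $a\to a_*$ and the laws of $(\theta,z,i)$ converge. By \eqref{three}, the three variables are independent in the limit, $i$ has law $\nu$, and $\theta$ is uniform. The law of $z$ solves the stationary equation for $a_*\partial_z^2-z^k\partial_z$. It is therefore $\gamma$ scaled by $a_*^{1/(k+1)}$, also when $a_*=0$. This law is centered, so $\av g=o(h)$ for smooth $g$ vanishing on $\Gamma$. Since $d_\Gamma=|y|/|\nabla y|+O(y^2)$, Lemma \ref{lm:W} gives the formula for $\W_p$.

Now let $a\ge c$, and put $P(z)=z^{k+1}/((k+1)a)$. If $G(z)\in\mathcal C$ and $\int Ge^{-P}dz=0$, then
\[
\partial_zw=-a^{-1}e^{P(z)}\int_z^\infty Ge^{-P}
\]
defines $w\in\mathcal C$ with $a\partial_z^2w-z^k\partial_zw=G$. Thus \eqref{three} shows that $G-\text{const}\approx0$ for every $G\in\mathcal C$. Iteration expands $\av G$ to all orders in $h$. Applying this to the Taylor expansion of $g(\theta,hz,i)$ gives the series for $\mu_B(g)$.

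To identify its first two terms, choose $u_0(\theta)$ such that $\bar g-\mu^0(\bar g)+\bar f\cdot\nabla u_0$ vanishes on $\Gamma$. Then \eqref{id} and \eqref{id2} give $\av g=\mu^0(\bar g)+o(h)$.
\end{proof}

\section{Examples}\label{sec:7}
\paragraph{Two oscillators.} By Li\'enard's theorem, both
\[
\ddot x+(x^2-1)\dot x+x^3=0\qquad\text{and}\qquad \ddot x+(x^4-x^2)\dot x+x=0
\]
satisfy (H). The first has eigenvalues $0$ and $1$ at the origin, so statement (2) of Theorem \ref{thm:iff} holds for it. The second has divergence zero there, and some analytic noise makes the invariant measures concentrate at the origin.

\paragraph{The predator-prey model.} The proofs under (a)--(c) use only compact subsets of the state space, so they apply in the open quadrant. For the model of \cite[Section 5]{NDY}, tightness is proved there and in \cite{DHNY}. If the interior equilibrium is a hyperbolic source, Theorem \ref{thm:conv} removes the extra condition imposed in those papers when $\delta/\eps\to0$.

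\paragraph{Saddles.} Some condition on the noise is needed in (c). To a deterministic planar system satisfying (H) and (a), add the coordinate $dz=-z\,dt+\sqrt\delta\,dW$. The resulting system has a Gaussian invariant measure on the stable manifold of its saddle.

\paragraph{Sharpness of the expansion.} Take $\sigma=I$ and $f(x,i)=(1-|x|^2)x+x^\perp$ in $\R^2$, where $x^\perp$ is $x$ rotated by a right angle. Under $\mu_B$, the variable $u=|x|^2-1$ is Gaussian with variance $\delta$, conditioned on an interval $[-1,R]$. Choose the centered ball $B$ so that $R>1$. For $g=(1+u^2)^{-1}$ we get $\Lambda_{0l}(g)=(-1)^l(2l-1)!!$. For $g=u\1_B$ all coefficients vanish, while $\mu_B(g)\asymp\sqrt\delta\,e^{-1/(2\delta)}$. Thus both the factorial growth and the exponential error in Theorem \ref{thm:hyp}(3) are optimal up to the constants.

\end{document}
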